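\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{float}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\Pi_+}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Om}{\boldsymbol\Omega}
\newcommand{\Rw}{\mathcal R_\omega}
\newcommand{\Es}{\mathcal E_*}
\newcommand{\Dis}{\mathfrak D}
\newcommand{\Xf}{\mathcal X}
\newcommand{\ur}{u_{\rm rad}}
\newcommand{\ut}{u_{\rm tan}}

\title[The Optimal Universal Growth Rate of the Vorticity Maximum]
{The Optimal Universal Growth Rate of the Vorticity Maximum for
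Anti-Parallel Axisymmetric Euler Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\raggedbottom

\begin{abstract}
We ask how much vortex stretching is forced on every axisymmetric Euler
flow without swirl whose vorticity is compactly supported, odd in \(z\),
and of one sign for \(z>0\). We show that the outer radius
\(\Rw(t)\) of the vorticity, which equals the vorticity maximum for
unit-strength patches, satisfies
\[
 \Rw(t)\ge c(1+t)\qquad\text{for all }t\ge0.
\]
In addition, the radial moment grows faster than \(t^{3/2}\), and every
\(L^p\)-norm of the vorticity grows faster than \(t^{1/2}\). Cao, Fan
and Qin had obtained the linear bound on a large proportion of times,
and the exponent \(3/4\), up to logarithms, at all times.

We then prove that the linear rate is optimal: a function \(f\) bounds
the vorticity maximum of every such patch from below, up to a constant
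depending on the patch, if and only if \(f(t)=O(t)\). Moreover, from any
datum one can delete a set of arbitrarily small volume so that the new
solution satisfies
\[
 \Rw(t)\le t(\log t)^{1/2}\log\log t\qquad\text{for all large }t.
\]
Thus Childress's rate \(t^{4/3}\), recently attained by del Pino,
Juneman, Musso and Wei, is neither universal nor stable under such
perturbations. The lower bounds rest on a virial identity and a bounded
minorant of the energy kernel. The slow solutions are obtained from
Schauder's fixed point theorem.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

A three-dimensional ideal fluid can amplify its vorticity by
stretching. Even when a solution exists for all time, it is hard to say
how much amplification must take place. For the Euler equations
\begin{equation}\label{eq:euler}
 \partial_tu+(u\cdot\nabla)u=-\nabla p,\qquad \nabla\cdot u=0
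 \qquad\text{in }\R^3,
\end{equation}
the question is most accessible among axisymmetric flows without swirl.
In cylindrical coordinates their vorticity is
\(\Om=\nabla\times u=\omega(r,z,t)\mathbf e_\theta\), and \(\omega/r\)
is constant along trajectories. The vorticity of a particle is
therefore proportional to its distance from the axis. Such flows are
global when \(\omega/r\) is bounded and suitably integrable
\cite{UY,Danchin}.

The standard way to drive vorticity outward is to let two mirror-image
vortex rings collide. This is the anti-parallel class, in which
\(\omega\) is odd in \(z\) and has one sign in \(z>0\). Childress
\cite{Childress} conjectured that \(t^{4/3}\) is the fastest possible
growth of \(\|\Om(t)\|_{L^\infty}\). Childress--Gilbert--Valiant
\cite{CGV} described an eroding dipole that should realize this rate.
The upper bound was proved by Lim--Jeong \cite{LJ} for compactly
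supported data; see \cite{EY} for an extension. Very recently, del
Pino--Juneman--Musso--Wei \cite{DJMW} constructed an anti-parallel
patch that grows exactly like \(t^{4/3}\).

These results identify the largest rate. A second line of work looks
for rates that hold for \emph{every} anti-parallel datum. It is based
on the radial moment
\[
 P(t):=\iint_{\Pp}r^2|\omega(r,z,t)|\dd r\dd z,\qquad
 \Pp=\{(r,z):r>0,\ z>0\}.
\]
Choi--Jeong \cite{CJ} showed that \(P\) increases and grows
polynomially. The exponent was raised by Gustafson--Miller--Tsai
\cite{GMT} and by Egamberganov--Yao \cite{EY}, who also proved
\(P(t)\lesssim(1+t)^2\). The strongest bounds known to us are those of
Cao--Fan--Qin \cite{CFQ}. They discovered a decreasing mixed moment and
used it to reach the exponent \(3/2\) for \(P\), up to logarithms. They
also showed that the outer radius is at least \(c_\eta t\) on a
proportion \(1-\eta\) of each large dyadic time interval.
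Table~\ref{tab:bounds} lists the bounds that hold at all large times.
There \(a\gg b\) means \(a/b\to\infty\), and \(t^{\alpha-}\) stands for
any smaller power.

\begin{table}[H]
\centering
\caption{Lower bounds valid for all anti-parallel data at all large times}
\label{tab:bounds}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}llll@{}}
\toprule
Reference & \(P(t)\) & \(\|\Om(t)\|_{L^\infty}\), patches
& \(\inf_p\|\Om(t)\|_{L^p}\)\\
\midrule
\cite{CJ} & \(t^{2/15-}\) & \(t^{1/15-}\) & ---\\
\cite{GMT} & \(t^{3/4-}\) & \(t^{3/8-}\) & ---\\
\cite{EY} & \(t/\log t\) & \((t/\log t)^{1/2}\) & ---\\
\cite{CFQ} & \(\gg t^{3/2}(\log t)^{-5/2}\)
& \(\gg t^{3/4}(\log t)^{-5/4}\) & \(\gg t^{1/4}(\log t)^{-25/12}\)\\
This paper & \(\gg t^{3/2}\) & \(t\) (optimal) & \(\gg t^{1/2}\)\\
\bottomrule
\end{tabular}
\end{table}

For patches, the best exponent valid for all data and all times was
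thus known to lie between \(3/4\) and \(4/3\). In view of \cite{DJMW},
it is natural to ask whether every collision ends up at Childress's
rate. We show that this is false, and that the optimal universal rate
is exactly \(t\).

\subsection{Setting and main results}

We write \(u=u^r\mathbf e_r+u^z\mathbf e_z\) and
\(\omega=\partial_zu^r-\partial_ru^z\). All data in this paper satisfy
\begin{equation}\label{eq:data}
 \omega_0\ \text{has compact support},\qquad
 \omega_0/r\in L^\infty(\R^3),
\end{equation}
and generate a unique global solution \cite{Danchin}. We call
\(\omega_0\not\equiv0\) \emph{anti-parallel} if, in addition,
\begin{equation}\label{eq:sign}
 \omega_0(r,-z)=-\omega_0(r,z),\qquad \omega_0\le0\quad\text{in }\Pp.
\end{equation}
This is the class of \cite{CFQ}, and it is preserved by the evolution.
For such data we put \(w:=-\omega\ge0\) on \(\Pp\). We abbreviate
\(X=(r,z)\), \(\dd X=\dd r\dd z\) and \(\varrho=(r^2+z^2)^{1/2}\).
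Double integrals are taken over \(\Pp\), or over the indicated part of
it. The outer radius \(\Rw(t)\) is the essential supremum of \(r\) on
\(\{\omega(\cdot,t)\ne0\}\). The conserved energy and the mixed moment
of \cite{CFQ} are
\[
 E_0:=\iint r|u|^2\dd X,\qquad
 M(t):=\iint\Phi w\dd X,\qquad
 \Phi(r,z):=\int_0^z\sqrt{r^2+s^2}\dd s.
\]
The function \(M\) is non-increasing. We denote its limit by
\(M_\infty\), and we set \(E_0/M_\infty=\infty\) if \(M_\infty=0\).

\begin{theorem}\label{thm:main}
There is an absolute constant \(c_*>0\) such that, for every
anti-parallel datum and every \(0<c<c_*E_0/M_\infty\),
\begin{equation}\label{eq:main}
 \lim_{t\to\infty}\frac1{t^{1/2}}\iint_{\{r\ge ct\}}r\,w(X,t)\dd X=+\infty.
\end{equation}
Consequently,
\begin{equation}\label{eq:main-cons}
 \inf_{t\ge0}\frac{\Rw(t)}{1+t}>0,\qquad
 \liminf_{t\to\infty}\frac{\Rw(t)}t\ge c_*\frac{E_0}{M_\infty},\qquad
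 \lim_{t\to\infty}\frac{P(t)}{t^{3/2}}=+\infty.
\end{equation}
Moreover,
\begin{equation}\label{eq:main-int}
 \int_0^\infty\frac{t^5}{P(t)^4}\dd t<\infty.
\end{equation}
\end{theorem}

This contains all assertions of \cite[Theorem~1.1]{CFQ}, with no
exceptional times and no logarithmic loss. By \eqref{eq:main-int}, even
\(P(t)t^{-3/2}(\log t)^{-1/4}\) is unbounded as \(t\to\infty\).

The next result goes in the opposite direction. It needs neither the
symmetry nor the sign condition.

\begin{theorem}\label{thm:slow}
Let \(\omega_0\) satisfy \eqref{eq:data}, and let \(B\subset\R^3\) be a
closed ball centered at the origin that contains its support. Let
\(h:[1,\infty)\to(0,\infty)\) be non-decreasing, with
\begin{equation}\label{eq:h}
 \int_1^\infty\frac{t}{h(t)^2}\dd t<\infty.
\end{equation}
For every \(\varepsilon>0\) there is a compact axisymmetric set
\(D\subset B\) with \(|B\setminus D|<\varepsilon\) such that the
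solution with initial vorticity \(\ind_D\omega_0\) satisfies
\[
 \operatorname{supp}\Om(t)\subset\{|x|\le h(t)\},\qquad
 \|\Om(t)\|_{L^\infty(\R^3)}\le\|\omega_0/r\|_{L^\infty}\,h(t)
\]
for all sufficiently large \(t\). If \(\omega_0\) is odd in \(z\), then
\(D\) can be taken symmetric about \(z=0\).
\end{theorem}

In particular, data with almost linear growth are dense in every
\(L^p\), \(p<\infty\). They accumulate at the solution of \cite{DJMW},
whose growth rate is therefore unstable in these norms.

As in \cite{CFQ}, a \emph{patch} is an anti-parallel datum with
\(\omega_0=-r\ind_{D_0}\) on \(\Pp\), where \(D_0\) is a bounded
measurable set at positive distance from \(\partial\Pp\). For a patch,
\(w=r\) wherever \(w\neq0\), so that
\(\|\Om(t)\|_{L^\infty(\R^3)}=\Rw(t)\). Together, the two theorems
determine the universal rate.

\begin{theorem}\label{thm:optimal}
For a function \(f:[1,\infty)\to(0,\infty)\), the following are
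equivalent:
\begin{itemize}
\item[(a)] \(f(t)=O(t)\) as \(t\to\infty\);
\item[(b)] \(\liminf_{t\to\infty}\Rw(t)/f(t)>0\) for every
anti-parallel datum;
\item[(c)] \(\liminf_{t\to\infty}\|\Om(t)\|_{L^\infty(\R^3)}/f(t)>0\)
for every patch.
\end{itemize}
Furthermore, every patch contains a patch of arbitrarily close volume
whose solution satisfies, for some \(c>0\) and all large \(t\),
\begin{equation}\label{eq:two-sided}
 ct\le\|\Om(t)\|_{L^\infty(\R^3)}\le t(\log t)^{1/2}\log\log t.
\end{equation}
\end{theorem}

Estimate \eqref{eq:main} also gives growth of the other vorticity
norms.

\begin{theorem}\label{thm:Lp}
Every anti-parallel solution satisfies
\begin{equation}\label{eq:Lp-general}
 \lim_{t\to\infty}t^{-1/2}\inf_{1\le p\le\infty}\|\Om(t)\|_{L^p(\R^3)}=+\infty.
\end{equation}
For a patch and each \(1\le p<\infty\),
\begin{equation}\label{eq:Lp-patch}
 \lim_{t\to\infty}t^{-1+\frac1{2p}}\|\Om(t)\|_{L^p(\R^3)}=+\infty.
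\end{equation}
\end{theorem}

These exponents appear in \cite[Theorems~1.3 and~1.4]{CFQ} on sets of
times of density one and with logarithmic losses.

Three questions are not settled here. The set \(D\) in
Theorem~\ref{thm:slow} has no regularity, so superlinear growth for all
smooth data is not excluded. We do not know whether some solution has
\(\Rw(t)\le Ct\) at all large times. Finally, we do not claim that the
exponents for \(P\) and in Theorem~\ref{thm:Lp} are optimal.

\subsection{The reduced energy and proof strategy}

From \cite{CFQ} we take the multiplier identity, the monotone moment
\(M\), and the idea of using a truncation of \(z\varrho^2\) to expel
the energy from balls of linear size. The proofs have five steps.

\begin{itemize}
\item \textbf{A reduced energy.}
The logarithmic singularity of the energy kernel is a source of losses
in earlier work. We replace the kernel by a minorant of size at most
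\(C\sqrt{r\bar r}\). The resulting quadratic form \(\Es(t)\) is not
conserved, but a virial identity shows that its time average is
asymptotically at least \(E_0/6\).

\item \textbf{Energy near the origin.}
On average over \([T/24,T]\), the ball whose radius is a small multiple
of \(E_0T/M(T/24)\) contains only a small part of the energy.

\item \textbf{Exterior vorticity.}
The dissipation \(-M'\) controls the derivative of the stream function
along rays. When it is small, the stream function can be large at a
point only if it is large along a long segment. This requires much
vorticity, and it gives the divergence in \eqref{eq:main} at some time
in \([T/24,T]\).

\item \textbf{Growth at all times.}
The moment \(\iint r w\), cut off to \(r\gtrsim R\), decreases at a
rate of at most \(CE_0R^{-2}\). The preceding bound therefore persists
until time \(T\).

\item \textbf{Deleting the fast particles.}
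By conservation of energy, the particles that travel a distance
\(h(t)\) by time \(t\) have volume \(O(t^2/h(t)^2)\). We would like to
remove their vorticity. Doing so changes the flow, and with it the set
of fast particles. Schauder's theorem provides a datum from which
exactly its own fast particles have been removed.
\end{itemize}

\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} contains the moment identities and kernel
bounds. The theorems are proved in Section~\ref{sec:proof}. The weak
continuity of the flow with respect to the datum, which is needed for
the fixed point, is verified in Appendix~\ref{app:continuity}.

\section{Preliminaries}\label{sec:prelim}

In this section and in Sections~\ref{sec:inner}--\ref{sec:growth}, the
letter \(C\) denotes an absolute constant unless stated otherwise.

\subsection{Transport and moments}

We use the following facts for data satisfying \eqref{eq:data}; see
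\cite{Danchin} and \cite[Section~2.1]{CFQ}. There is a global
axisymmetric solution without swirl with
\(\Om\in L^\infty_{\rm loc}([0,\infty);L^{3,1}\cap L^\infty)\), and it
is unique in this class. Its velocity is bounded and log-Lipschitz on
bounded time intervals. Its flow \(\Xf(t,a)\), \(a\in\R^3\), preserves
volume and transports \(\omega/r\). Furthermore,
\begin{equation}\label{eq:danchin}
 \|u^r/r\|_{L^\infty(\R^3)}\le C\|\omega/r\|_{L^{3,1}(\R^3)}.
\end{equation}
The vorticity stays compactly supported, \(u(t)\in W^{1,p}(\R^3)\) for
\(2\le p<\infty\), and \(\|u(t)\|_{L^2(\R^3)}\) is conserved. On each
bounded time interval,
\begin{equation}\label{eq:decay}
 |u|=O\bigl((1+\varrho)^{-2}\bigr),\qquad
 |u^r|/r=O\bigl((1+\varrho)^{-3}\bigr).
\end{equation}

From now until the end of Section~\ref{sec:growth} the datum is
anti-parallel. Then \(u^r=0\) on \(r=0\) and \(u^z=0\) on \(z=0\), and
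the mass \(m_0=\iint w\dd X\) is conserved. For \(\phi\in C^1\), the
moment \(\mathcal M_\phi(t):=\iint\phi w\dd X\) is locally absolutely
continuous, with derivative \(\iint w\,u\cdot\nabla\phi\dd X\).
Identities involving time derivatives are understood for almost every
\(t\). The next formula is \cite[Lemma~3.1]{CFQ}, stated there for
compactly supported \(\phi\).

\begin{lemma}\label{lem:multiplier}
Let \(\phi\in C^2([0,\infty)^2)\) satisfy
\(|\nabla^j\phi|=O((1+\varrho)^{3-j})\) for \(j=0,1,2\). Then
\begin{equation}\label{eq:multiplier}
 \mathcal M_\phi'
 =\frac12\int_0^\infty\phi_r\,(u^r)^2\big|_{z=0}\dd r
 -\frac12\int_0^\infty\phi_z\,(u^z)^2\big|_{r=0}\dd z
 +\iint Q_\phi\dd X,
\end{equation}
where
\[
 Q_\phi=\Bigl(\phi_{rz}-\frac{\phi_z}r\Bigr)(u^r)^2-\phi_{rz}(u^z)^2
 +\Bigl(\phi_{zz}-\phi_{rr}+\frac{\phi_r}r\Bigr)u^ru^z.
\]
\end{lemma}

\begin{proof}
From \(w=\partial_ru^z-\partial_zu^r\) and
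\(\partial_ru^r+\partial_zu^z=-u^r/r\) we obtain
\begin{align}
 wu^r&=\partial_r(u^ru^z)+\tfrac12\partial_z\bigl[(u^z)^2-(u^r)^2\bigr]
 +u^ru^z/r,\label{eq:wur}\\
 wu^z&=-\partial_z(u^ru^z)+\tfrac12\partial_r\bigl[(u^z)^2-(u^r)^2\bigr]
 -(u^r)^2/r.\notag
\end{align}
If \(\phi\) has compact support, multiply these identities by
\(\phi_r\) and \(\phi_z\) and integrate by parts. In general, apply
this to \(\phi\) times a cutoff at \(\varrho\sim L\), and let
\(L\to\infty\). By \eqref{eq:decay}, the bulk integrands are
\(O((1+\varrho)^{-3})\) and the boundary integrands are
\(O((1+\varrho)^{-2})\), uniformly in \(L\). Dominated convergence
applies.
\end{proof}

The choice \(\phi=r^2\) recovers the monotonicity of \(P\) proved in
\cite{CJ,EY}. Set
\[
 \gamma=\frac r\varrho,\qquad \sigma=\frac z\varrho,\qquad
 \ur=\gamma u^r+\sigma u^z,\qquad \ut=-\sigma u^r+\gamma u^z.
\]
We use the following result of Cao--Fan--Qin
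\cite[Proposition~3.2 and Lemma~A.1]{CFQ}, which is
\eqref{eq:multiplier} for \(\phi=\Phi\). The function \(M\) is locally
absolutely continuous, and
\begin{equation}\label{eq:dissipation}
 -M'(t)=\Dis(t):=\frac12\int_0^\infty z\,u^z(0,z,t)^2\dd z
 +\iint\frac\varrho r\,\ut^2\dd X.
\end{equation}
Since \(\sqrt{r^2+s^2}\ge\max\{r,s\varrho/z\}\) for \(0\le s\le z\), we
also have
\begin{equation}\label{eq:Phi-lower}
 \Phi\ge rz,\qquad \Phi\ge z\varrho/2.
\end{equation}

\subsection{Positive kernels}

For \(X=(r,z)\) and \(\bar X=(\bar r,\bar z)\) in \(\Pp\), and
\(0\le\theta\le\pi\), put
\[
 q=r^2+\bar r^2-2r\bar r\cos\theta,\qquad
 d_\pm=\bigl[q+(z\pm\bar z)^2\bigr]^{1/2}.
\]
The velocity is given by \(u^r=\psi_z/r\) and \(u^z=-\psi_r/r\), where
\(\psi(X)=\iint G(X,\bar X)w(\bar X)\dd\bar X\) and
\begin{equation}\label{eq:G}
 G=\frac{r\bar r}{2\pi}\int_0^\pi\cos\theta\,(d_-^{-1}-d_+^{-1})\dd\theta
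 =\frac{(r\bar r)^2}{2\pi}\int_0^\pi\sin^2\theta\,(d_-^{-3}-d_+^{-3})\dd\theta.
\end{equation}
The first expression is the Biot--Savart law with odd reflection, and
the second follows by integration by parts. The function \(\psi\) is
nonnegative and vanishes on \(\partial\Pp\). It satisfies
\(-\nabla\cdot(r^{-1}\nabla\psi)=w\), and hence
\(E_0=\iint w\psi\dd X\).

We define the symmetric kernel
\begin{equation}\label{eq:Gstar}
 G_*(X,\bar X):=\frac{3(r\bar r)^2z\bar z}{\pi}
 \int_0^\pi\sin^2\theta\;d_+^{-5}\dd\theta.
\end{equation}

\begin{lemma}\label{lem:kernels}
For \(X\ne\bar X\), the following estimates hold:
\begin{gather}
 0\le G_*\le G,\qquad G_*\le C\sqrt{r\bar r},\label{eq:k1}\\
 (z\partial_z+\bar z\partial_{\bar z})G\le2G_*,\label{eq:k2}\\
 G\le Cr^{-2}z\,\bar r\bar z\qquad\text{if }\bar r\le2r/3,\label{eq:k3}\\
 \int_0^\infty G(r,z;\bar X)\,r^{-1/2}\dd r\le Cz\,\bar r^{1/2}.\label{eq:k4}
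\end{gather}
\end{lemma}

\begin{proof}
Since \(d_+^2-d_-^2=4z\bar z\), the mean value theorem gives
\[
 6z\bar z\,d_+^{-5}\le d_-^{-3}-d_+^{-3}\le6z\bar z\,d_-^{-5}.
\]
The left inequality yields \(G_*\le G\). The right one yields
\eqref{eq:k3}, because \(d_-\ge r/3\) when \(\bar r\le2r/3\). Next,
\(d_-\le d_+\) implies
\[
 (z\partial_z+\bar z\partial_{\bar z})(d_-^{-3}-d_+^{-3})
 =\frac{3(z+\bar z)^2}{d_+^5}-\frac{3(z-\bar z)^2}{d_-^5}
 \le\frac{12z\bar z}{d_+^5},
\]
which proves \eqref{eq:k2}.

We have \(q\ge(r-\bar r)^2+4r\bar r\theta^2/\pi^2\) and
\(\sin\theta\le\theta\). Extending the integral to \((0,\infty)\) and
rescaling, we get for \(\zeta>0\)
\begin{equation}\label{eq:angular}
 (r\bar r)^2\int_0^\pi\frac{\sin^2\theta}{(q+\zeta^2)^{5/2}}\dd\theta
 \le\frac{C\sqrt{r\bar r}}{(r-\bar r)^2+\zeta^2}.
\end{equation}
Taking \(\zeta=z+\bar z\) completes the proof of \eqref{eq:k1}.
Finally, \eqref{eq:G} and \eqref{eq:angular} give
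\[
 G=\frac{3(r\bar r)^2}{2\pi}\int_{|z-\bar z|}^{z+\bar z}\int_0^\pi
 \frac{\zeta\sin^2\theta}{(q+\zeta^2)^{5/2}}\dd\theta\dd\zeta
 \le C\sqrt{r\bar r}\int_{|z-\bar z|}^{z+\bar z}
 \frac{\zeta\dd\zeta}{(r-\bar r)^2+\zeta^2}.
\]
The last integrand has integral at most \(\pi\) in \(r\), and the
\(\zeta\)-interval has length at most \(2z\). This proves
\eqref{eq:k4}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

The first four subsections establish the lower bounds. The last one
constructs the slow solutions. We use the notation
\[
 e_R(t):=\iint_{\{\varrho\le R\}}r|u|^2\dd X,\qquad
 S_R(t):=\iint_{\{r\ge R\}}rw\dd X,
\]
and we define the reduced stream function and the reduced energy by
\[
 \psi_*(X):=\iint G_*(X,\bar X)w(\bar X)\dd\bar X,\qquad
 \Es(t):=\iint w\psi_*\dd X.
\]
By \eqref{eq:k1}, \(0\le\psi_*\le\psi\) and \(0\le\Es\le E_0\).

\subsection{The virial identity and the reduced energy}\label{sec:inner}

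\begin{proposition}\label{prop:virial}
Let \(J(t):=\iint r^2z\,w\dd X\). For every \(T>0\),
\begin{equation}\label{eq:virial}
 \int_{T/24}^T\Es(t)\dd t\ge\frac{E_0T}8-\frac{J(0)}3.
\end{equation}
\end{proposition}

\begin{proof}
Write \(E_0=E_r+E_z\), where \(E_r=\iint r(u^r)^2\dd X\) and
\(E_z=\iint r(u^z)^2\dd X\). For \(\phi=r^2z\), the boundary terms and
the mixed term in \eqref{eq:multiplier} vanish. Hence
\(J'=E_r-2E_z\), that is,
\[
 E_0+2J'=3(E_r-E_z).
\]
Now multiply \eqref{eq:wur} by \(2rz\) and integrate by parts, using
\eqref{eq:decay} at infinity. The terms containing \(u^ru^z\) cancel,
and we find
\[
 E_r-E_z=2\iint rz\,u^rw\dd X=2\iint z\psi_z\,w\dd X.
\]
By the symmetry of \(G\) and by \eqref{eq:k2}, the last expression
equals
\[
 \iint\!\!\iint\bigl[(z\partial_z+\bar z\partial_{\bar z})G\bigr]
 w(X)w(\bar X)\dd X\dd\bar X\le2\Es.
\]
The integral converges absolutely, since the singularity of
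\(\nabla G\) is of order \(|X-\bar X|^{-1}\). Thus
\(6\Es\ge E_0+2J'\). As \(J(T)\ge0\), integration gives
\[
 \int_0^T\Es\dd t\ge\frac{E_0T}6-\frac{J(0)}3.
\]
The interval \([0,T/24]\) contributes at most \(E_0T/24\).
\end{proof}

\subsection{Kinetic energy in a centered ball}

The next estimate is a variant of the one behind the linear support
bound in \cite{CFQ}. We use an explicit multiplier in place of their
slowly varying cutoff.

\begin{proposition}\label{prop:inner}
For \(R>0\) and \(0\le t_1<t_2\),
\begin{equation}\label{eq:inner}
 \int_{t_1}^{t_2}e_R(t)\dd t
 \le10RM(t_1)+9\bigl[RM(t_1)E_0(t_2-t_1)\bigr]^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
For a multiplier \(\phi=zg(\varrho)\), put \(k=\varrho g''-g'\). Then
\[
 \phi_z=g+\sigma^2\varrho g',\qquad
 \phi_{rz}=\gamma(g'+\sigma^2k),\qquad
 \phi_{zz}-\phi_{rr}+\frac{\phi_r}r=3\sigma g'+\sigma(\sigma^2-\gamma^2)k.
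\]
Substituting \(u^r=\gamma\ur-\sigma\ut\) and
\(u^z=\sigma\ur+\gamma\ut\) gives, as in the proof of
\cite[Proposition~3.3]{CFQ},
\[
 Q_\phi=\gamma\Bigl(g'-\frac g\varrho\Bigr)\ur^2
 -\frac1\gamma\Bigl(g'+\sigma^2\frac g\varrho\Bigr)\ut^2
 +\sigma\Bigl(\frac{2g}\varrho-\varrho g''\Bigr)\ur\ut.
\]
We choose \(g=\varrho\mu\), where
\(\mu=R\varrho(R^2+\varrho^2)^{-1/2}\le\min\{R,\varrho\}\). Then
\(\phi\) is smooth and Lemma~\ref{lem:multiplier} applies. With
\(\tau=R^2/(R^2+\varrho^2)\in(0,1]\), we have
\[
 g'=(1+\tau)\mu,\qquad \varrho g''=\tau(3\tau-1)\mu,\qquad
 g'-\frac g\varrho=\tau^{3/2}\varrho.
\]
Since \(\tau^{3/2}\ge1/3\) for \(\varrho\le R\), and
\(\mu\le(R\varrho)^{1/2}\), it follows that
\[
 Q_\phi\ge\frac13\,r\ur^2\,\ind_{\{\varrho\le R\}}
 -3R\frac\varrho r\ut^2-3(R\varrho)^{1/2}|\ur\ut|.
\]
On the boundary, \(\phi_r(r,0)=0\) and \(0\le\phi_z(0,z)\le3Rz\). By
Cauchy--Schwarz and \eqref{eq:dissipation},
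\(\iint\varrho^{1/2}|\ur\ut|\dd X\le(E_0\Dis)^{1/2}\). Therefore
\eqref{eq:multiplier} yields
\[
 \frac13\iint_{\{\varrho\le R\}}r\ur^2\dd X
 \le\mathcal M_\phi'+3R\Dis+3(RE_0\Dis)^{1/2}.
\]
The tangential part of \(e_R\) is at most \(R\Dis\), so
\[
 e_R\le3\mathcal M_\phi'+10R\Dis+9(RE_0\Dis)^{1/2}.
\]
By \eqref{eq:Phi-lower}, \(0\le\phi\le Rz\varrho\le2R\Phi\). We now
integrate in time. The first two terms contribute at most
\(6RM(t_2)+10R[M(t_1)-M(t_2)]\le10RM(t_1)\). The third is estimated by
Cauchy--Schwarz.
\end{proof}

\subsection{From the reduced energy to exterior vorticity}

We now bound \(\Es\) at a fixed time. The free parameter \(K\) is the
aspect ratio of the regions over which we average the stream function.

\begin{proposition}\label{prop:static}
There is an absolute constant \(C_0\) such that, for all \(R>0\),
\(K\ge4\) and \(t\ge0\),
\begin{equation}\label{eq:static}
 \Es\le C_0\Bigl[e_{2R}+(K\Dis)^{1/2}S_{R/2}
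 +\frac{S_{R/2}^2}{KR}+\frac{K^2M^2}{R^3}\Bigr].
\end{equation}
\end{proposition}

\begin{proof}
Write \(S=S_{R/2}\), and split \(\Pp\) into
\begin{gather*}
 A_{\rm in}=\{\varrho\le R\},\qquad
 A_{\rm high}=\{\varrho>R,\ \arctan(z/r)>1/K\},\\
 A_{\rm low}=\{\varrho>R,\ \arctan(z/r)\le1/K\}.
\end{gather*}
In the double integral defining \(\Es\), either one of the two points
lies in \(A_{\rm in}\cup A_{\rm low}\), or both lie in
\(A_{\rm high}\). Hence \eqref{eq:k1} gives
\begin{equation}\label{eq:split}
 \Es\le2\iint_{A_{\rm in}}w\psi\dd X+2\iint_{A_{\rm low}}w\psi_*\dd X
 +C\Bigl(\iint_{A_{\rm high}}r^{1/2}w\dd X\Bigr)^2.
\end{equation}

\smallskip
\noindent\emph{Step 1: The inner region.}
Let \(0\le\chi\le1\) be smooth, equal to one for \(\varrho\le R\) and
to zero for \(\varrho\ge2R\), with \(|\nabla\chi|\le C/R\). Since
\(w\psi\ge0\),
\[
 \iint_{A_{\rm in}}w\psi\dd X
 \le\iint\frac{\nabla\psi\cdot\nabla(\chi\psi)}r\dd X
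 \le C\iint_{\{\varrho\le2R\}}
 \Bigl(|\nabla\psi|^2+\frac{\psi^2}{R^2}\Bigr)\frac{\dd X}r
 \le Ce_{2R}.
\]
The last step uses \(|\nabla\psi|^2=r^2|u|^2\) and Poincar\'e's
inequality on vertical segments, which applies because
\(\psi(r,0)=0\).

\smallskip
\noindent\emph{Step 2: The high region.}
On \(A_{\rm high}\) we have \(z\ge\varrho/(2K)\). By
\eqref{eq:Phi-lower}, \(r^{1/2}\le R^{-3/2}\varrho^2\le4KR^{-3/2}\Phi\)
there. The last term in \eqref{eq:split} is therefore at most
\(CK^2M^2R^{-3}\).

\smallskip
\noindent\emph{Step 3: The low region.}
We claim that, for \(X=(r,z)\in A_{\rm low}\),
\begin{equation}\label{eq:pointwise}
 \psi_*(X)\le C\Bigl[r(K\Dis)^{1/2}
 +\frac{r^{1/2}S}{KR^{1/2}}+\frac{zM}{r^2}\Bigr].
\end{equation}
Write \(X=\varrho_0(\cos\alpha,\sin\alpha)\), where
\(\alpha\le1/K\le1/4\). Then \(z\le\alpha\varrho_0\le2z\). Put
\(\ell=K\alpha\varrho_0\le\varrho_0\) and
\[
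 W=\{\varrho(\cos\beta,\sin\beta):
 \varrho_0\le\varrho\le\varrho_0+\ell,\ \alpha\le\beta\le2\alpha\}.
\]
The area of \(W\) is at most \(8Kz^2\), and every \(Y=(r',z')\in W\)
satisfies
\begin{equation}\label{eq:W}
 \tfrac34\max\{r,R\}\le r'\le3r,\qquad z\le z'\le4z.
\end{equation}

Let \(Y_\beta=\varrho_0(\cos\beta,\sin\beta)\) with
\(\alpha\le\beta\le2\alpha\), so that \(|Y_\beta-X|\le2z\). The
function
\[
 d_+=\bigl[(r-\bar r\cos\theta)^2+\bar r^2\sin^2\theta+(z+\bar z)^2\bigr]^{1/2}
\]
is \(1\)-Lipschitz in \(X\) and is at least \(z\). Replacing \(X\) by
\(Y_\beta\) therefore increases it by a factor of at most \(3\). By
\eqref{eq:Gstar} and \eqref{eq:W}, we get
\(G_*(X,\bar X)\le CG_*(Y_\beta,\bar X)\) for every \(\bar X\). Thus
\(\psi_*(X)\le C\psi(Y_\beta)\).

Along the ray through \(Y_\beta\),
\[
 \psi(Y_\beta)\le\frac1\ell\int_{\varrho_0}^{\varrho_0+\ell}\psi\dd\varrho
 +\Bigl(\ell\int_{\varrho_0}^{\varrho_0+\ell}
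 |\partial_\varrho\psi|^2\dd\varrho\Bigr)^{1/2}.
\]
We average over \(\beta\in[\alpha,2\alpha]\) and use
\(\dd\varrho\dd\beta\le\varrho_0^{-1}\dd Y\). This gives
\begin{equation}\label{eq:average}
 \psi_*(X)\le\frac C{Kz^2}\iint_W\psi\dd Y
 +C\Bigl(K\iint_W|\partial_\varrho\psi|^2\dd Y\Bigr)^{1/2}.
\end{equation}
Since \(\partial_\varrho\psi(Y)=-r'\ut(Y)\), the second term is at most
\(Cr(K\Dis)^{1/2}\).

For the first term, write \(\psi=\psi_1+\psi_2\), where \(\psi_1\) and
\(\psi_2\) are generated by the vorticity in \(\{\bar r<R/2\}\) and in
\(\{\bar r\ge R/2\}\), respectively. By \eqref{eq:W}, \eqref{eq:k3} and
\eqref{eq:Phi-lower}, we have \(\psi_1\le CzM/r^2\) on \(W\). By
\eqref{eq:W} and \eqref{eq:k4},
\begin{align*}
 \iint_W\psi_2\dd Y
 &\le(3r)^{1/2}\int_0^{4z}\!\!\int_0^\infty
 \frac{\psi_2(r',z')}{(r')^{1/2}}\dd r'\dd z'\\
 &\le Cr^{1/2}z^2\iint_{\{\bar r\ge R/2\}}\bar r^{1/2}w\dd\bar X
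 \le Cr^{1/2}z^2R^{-1/2}S.
\end{align*}
Inserting these bounds in \eqref{eq:average} proves
\eqref{eq:pointwise}.

On \(A_{\rm low}\) we have \(r\ge R/2\), so that
\(r^{1/2}\le CrR^{-1/2}\) and \(z/r^2\le C\Phi R^{-3}\). Integrating
\eqref{eq:pointwise} against \(w\) now gives
\[
 \iint_{A_{\rm low}}w\psi_*\dd X
 \le C\Bigl[(K\Dis)^{1/2}S+\frac{S^2}{KR}+\frac{M^2}{R^3}\Bigr].
\]
Together with \eqref{eq:split} and Steps 1 and 2, this is
\eqref{eq:static}.
\end{proof}

\subsection{Growth at all times}\label{sec:growth}

It remains to show that vorticity which has escaped cannot come back.

\begin{lemma}\label{lem:no-return}
For \(R>0\) and \(0\le t\le T\),
\[
 S_{R/4}(T)\ge S_{R/2}(t)-CE_0TR^{-2}.
\]
\end{lemma}

\begin{proof}
Let \(\phi=r\chi(r/R)\), where \(\chi\) is smooth and non-decreasing,
vanishes on \([0,1/4]\), and equals one on \([1/2,\infty)\). Then
\(S_{R/2}\le\mathcal M_\phi\le S_{R/4}\). Moreover, \(\phi_r\ge0\) and
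\(|\phi_r/r-\phi_{rr}|\le CrR^{-2}\). By \eqref{eq:multiplier},
\[
 \mathcal M_\phi'
 =\frac12\int_0^\infty\phi_r\,(u^r)^2\big|_{z=0}\dd r
 +\iint\Bigl(\frac{\phi_r}r-\phi_{rr}\Bigr)u^ru^z\dd X
 \ge-CE_0R^{-2}.
\]
Integrate from \(t\) to \(T\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an absolute constant \(\kappa>0\) such that
\(C_0(20\kappa+9\sqrt{2\kappa})\le1/16\), and put \(c_*=\kappa/4\).
Given \(c\) as in the theorem, let \(v=c/c_*<E_0/M_\infty\). For large
\(T\), set
\[
 I=[T/24,T],\qquad R=\kappa vT=4cT,\qquad
 \delta(T)=M(T/24)-M(T)+\frac1T.
\]
Then \(M(T/24)\le E_0/v\) for large \(T\), and \(\delta(T)\to0\). We
choose \(K=\delta(T)^{-1/2}\), so that \(4\le K\le T^{1/2}\) for large
\(T\). Finally, let
\[
 \Lambda:=T^{-1/2}\delta(T)^{1/4}\sup_{t\in I}S_{R/2}(t).
\]

We integrate the four terms of \eqref{eq:static} over \(I\).
Proposition~\ref{prop:inner} and the choice of \(\kappa\) give
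\[
 C_0\int_Ie_{2R}\dd t\le C_0\bigl(20\kappa+9\sqrt{2\kappa}\bigr)E_0T
 \le\frac{E_0T}{16}.
\]
Since \(\int_I\Dis^{1/2}\dd t\le(T\delta(T))^{1/2}\), the other three
terms satisfy
\[
 \int_I(K\Dis)^{1/2}S_{R/2}\dd t\le\Lambda T,\qquad
 \int_I\frac{S_{R/2}^2}{KR}\dd t\le\frac{\Lambda^2T}{4c},\qquad
 \int_I\frac{K^2M^2}{R^3}\dd t\le\frac{M(0)^2}{(4c)^3T}.
\]
Comparison with \eqref{eq:virial} shows that, for all large \(T\),
\[
 \frac{E_0}{32}\le C_0\Bigl(\Lambda+\frac{\Lambda^2}{4c}\Bigr).
\]
Hence \(\Lambda\ge2c_1\), with \(c_1>0\) independent of \(T\).
Lemma~\ref{lem:no-return} now gives
\begin{equation}\label{eq:quantitative}
 S_{cT}(T)\ge2c_1T^{1/2}\delta(T)^{-1/4}-\frac{CE_0}{c^2T}
 \ge c_1T^{1/2}\delta(T)^{-1/4}
\end{equation}
for every sufficiently large \(T\). This proves \eqref{eq:main}.

In particular, \(\Rw(t)\ge ct\) and \(P(t)\ge ct\,S_{ct}(t)\) for all
large \(t\). On bounded time intervals we use
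\(m_0\Rw(t)^2\ge P(t)\ge P(0)>0\). These facts imply
\eqref{eq:main-cons}.

By \eqref{eq:quantitative}, \(t^5P(t)^{-4}\le(cc_1)^{-4}\delta(t)/t\)
for large \(t\). The right-hand side is integrable at infinity,
because for \(L>24\)
\[
 \int_{24}^L\frac{M(t/24)-M(t)}t\dd t
 =\int_1^{24}\frac{M(t)}t\dd t-\int_{L/24}^L\frac{M(t)}t\dd t
 \le M(0)\log24.
\]
This proves \eqref{eq:main-int}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
The set \(\{\Om(t)\ne0\}\subset\R^3\) has a constant volume \(V_0\).
H\"older's inequality gives, for all \(1\le p\le\infty\),
\[
 4\pi S_{ct}(t)\le\|\Om(t)\|_{L^1(\R^3)}
 \le\max\{1,V_0\}\|\Om(t)\|_{L^p(\R^3)}.
\]
For a patch and \(p<\infty\),
\[
 \|\Om(t)\|_{L^p(\R^3)}^p=4\pi\iint r^pw\dd X
 \ge4\pi(ct)^{p-1}S_{ct}(t).
\]
Both assertions now follow from \eqref{eq:main}.
\end{proof}

\subsection{Deleting the fast particles}\label{sec:slow}

Let \(\omega_0\) and \(B=\{|x|\le R_0\}\) be as in
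Theorem~\ref{thm:slow}. Let \(\mathcal C\subset L^2(B)\) be the set of
axisymmetric functions \(\eta\) with \(0\le\eta\le1\). If \(\omega_0\)
is odd in \(z\), we also require \(\eta\) to be even in \(z\). The set
\(\mathcal C\) is bounded, closed and convex. For
\(\eta\in\mathcal C\), denote by \(u_\eta\) and \(\Xf_\eta\) the
velocity and the flow of the solution with initial vorticity
\(\eta\omega_0\). The next lemma is proved in
Appendix~\ref{app:continuity}.

\begin{lemma}\label{lem:continuity}
For every \(T<\infty\),
\[
 V(T):=1+\sup_{\eta\in\mathcal C}\,\sup_{0\le t\le T}
 \|u_\eta(t)\|_{L^\infty(\R^3)}<\infty.
\]
If \(\eta_n\in\mathcal C\) and \(\eta_n\to\eta\) weakly in \(L^2(B)\),
then \(\Xf_{\eta_n}(t,a)\to\Xf_\eta(t,a)\) for all \(t\ge0\) and
\(a\in B\).
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
\emph{Step 1: The fast particles have small volume.}
This step is the usual superlevel estimate for a volume-preserving
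flow; compare \cite{CDL}. By conservation of energy and the
Hardy--Littlewood--Sobolev inequality,
\[
 \|u_\eta(t)\|_{L^2(\R^3)}\le A:=C\|\omega_0\|_{L^{6/5}(\R^3)}
 \qquad(\eta\in\mathcal C,\ t\ge0).
\]
Let \(L_\eta(t,a)=\int_0^t|u_\eta(\Xf_\eta(s,a),s)|\dd s\) be the length
of the trajectory starting at \(a\). Since the flow preserves volume,
Minkowski's inequality gives
\begin{equation}\label{eq:length}
 \|L_\eta(t,\cdot)\|_{L^2(B)}\le At.
\end{equation}

Put \(h_k=h(2^k)\). As \(h\) is non-decreasing,
\(\int_{2^{k-1}}^{2^k}t\,h(t)^{-2}\dd t\ge\frac384^kh_k^{-2}\). By
\eqref{eq:h}, we can therefore fix \(k_0\ge1\) such that
\begin{equation}\label{eq:k0}
 h_{k_0}\ge2(R_0+1),\qquad
 16A^2\sum_{k\ge k_0}\frac{4^k}{h_k^2}<\varepsilon.
\end{equation}
For each \(k\ge k_0\), choose a finite set
\(\Gamma_k\subset[2^k,2^{k+1}]\) that comes within distance
\(1/V(2^{k+1})\) of every point of this interval. These sets do not
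depend on \(\eta\). Define
\[
 N_k(\eta):=\{a\in B:|\Xf_\eta(s,a)|>h_k-1\text{ for some }s\in\Gamma_k\},
 \qquad
 D(\eta):=B\setminus\bigcup_{k\ge k_0}N_k(\eta).
\]
If \(a\in N_k(\eta)\), then
\(L_\eta(2^{k+1},a)\ge h_k-1-R_0\ge h_k/2\). Chebyshev's inequality and
\eqref{eq:length} give
\begin{equation}\label{eq:Nk}
 |N_k(\eta)|\le16A^2\,4^kh_k^{-2}\qquad\text{for every }\eta\in\mathcal C.
\end{equation}
Thus \(|B\setminus D(\eta)|<\varepsilon\). Each \(N_k(\eta)\) is open in
\(B\), so \(D(\eta)\) is compact. It inherits the axial symmetry of the
flow and, in the odd case, its reflection symmetry. Consequently
\[
 \mathcal F(\eta):=\ind_{D(\eta)}
\]
defines a map \(\mathcal F:\mathcal C\to\mathcal C\).

\smallskip
\noindent\emph{Step 2: The map \(\mathcal F\) is continuous and compact.}
Let \(\eta_n\to\eta\) weakly, with \(\eta_n\in\mathcal C\). For fixed
\(k\) and \(s\in\Gamma_k\), the set
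\(\{a:|\Xf_\eta(s,a)|=h_k-1\}\) is null, being the preimage of a sphere
under a volume-preserving map. As \(\Gamma_k\) is finite,
Lemma~\ref{lem:continuity} implies that
\(\ind_{N_k(\eta_n)}\to\ind_{N_k(\eta)}\) almost everywhere, and hence
in \(L^1(B)\). Furthermore,
\[
 \|\mathcal F(\eta_n)-\mathcal F(\eta)\|_{L^2(B)}^2
 \le\sum_{k\ge k_0}\|\ind_{N_k(\eta_n)}-\ind_{N_k(\eta)}\|_{L^1(B)}.
\]
By \eqref{eq:Nk} and \eqref{eq:k0}, this series has a summable majorant
independent of \(n\). It therefore tends to zero. Thus \(\mathcal F\)
takes weakly convergent sequences to strongly convergent ones. Since
\(\mathcal C\) is weakly sequentially compact, \(\mathcal F\) is
norm-continuous and has compact image.

\smallskip
\noindent\emph{Step 3: The fixed point.}
By Schauder's theorem there is \(\eta\in\mathcal C\) with
\(\eta=\ind_{D(\eta)}\). Put \(D=D(\eta)\). Then \(\Xf_\eta\) is the
flow of the solution with datum \(\ind_D\omega_0\), whose vorticity at
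time \(t\) is supported in \(\Xf_\eta(t,D)\). Let \(a\in D\) and
\(t\in[2^k,2^{k+1}]\) with \(k\ge k_0\). Choose \(s\in\Gamma_k\) with
\(|t-s|\le1/V(2^{k+1})\). Since \(a\notin N_k(\eta)\),
\[
 |\Xf_\eta(t,a)|\le|\Xf_\eta(s,a)|+1\le h_k\le h(t).
\]
This proves the bound on the support for all \(t\ge2^{k_0}\). The bound
on \(\|\Om(t)\|_{L^\infty}\) follows because \(\omega/r\) is
transported.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Theorem~\ref{thm:main} shows that (a) implies (b). Assertion (c) is the
special case of (b) for patches.

Suppose that (a) fails. Then there are times
\(1=t_0<t_1<t_2<\cdots\), tending to infinity, with
\(f(t_j)\ge j^2t_j\) for \(j\ge1\). Define \(h=jt_j\) on
\((t_{j-1},t_j]\), and \(h(1)=t_1\). This function is non-decreasing,
and
\[
 \int_1^\infty\frac t{h(t)^2}\dd t\le\sum_{j\ge1}\frac1{2j^2}<\infty.
\]
Apply Theorem~\ref{thm:slow} to any patch, with \(\varepsilon\) smaller
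than its volume. The new datum is again a patch. For large \(j\), its
solution satisfies
\(\|\Om(t_j)\|_{L^\infty}\le jt_j\le f(t_j)/j\). Hence (c) fails.

For the last assertion, take \(h(t)=t(\log t)^{1/2}\log\log t\) for
\(t\ge16\), and let \(h\) be constant on \([1,16]\). It satisfies
\eqref{eq:h}, so Theorem~\ref{thm:slow} gives the upper bound in
\eqref{eq:two-sided}. The lower bound is Theorem~\ref{thm:main} applied
to the new patch.
\end{proof}

\begin{remark}
The following picture is heuristic and was not used above. In the
solution of \cite{DJMW}, the volume of the moving head decays like
\(t^{-2/3}\). The particles that stay in the head for a long time thus
start in a very small set. If such particles carry no vorticity and a
fixed volume \(V\) of them remains trapped, conservation of energy
limits the speed of the head to \(O(V^{-1/2})\). This suggests how a
small deletion can lower the growth exponent to one. The fixed point
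argument gives no information on the actual shape of the solution.
\end{remark}

\appendix
\section{Dependence of the flow on the initial datum}\label{app:continuity}

The argument follows the familiar proof of weak continuity for planar
Yudovich solutions; see for instance \cite{Nguyen}. Constants here may
depend on \(\omega_0\) and \(B\), but not on \(\eta\).

\begin{proof}[Proof of Lemma~\ref{lem:continuity}]
Let \(\zeta_\eta\) be the relative vorticity \(\omega/r\) of the
solution with datum \(\eta\omega_0\). It is transported by a
volume-preserving flow, and
\(|\zeta_\eta(0)|\le\|\omega_0/r\|_{L^\infty}\ind_B\). Its
\(L^{3,1}\)-norm is therefore bounded, uniformly in \(\eta\) and \(t\).
By \eqref{eq:danchin}, \(|u_\eta^r|\le Cr\). The vorticity
\(\Om_\eta=\zeta_\eta\,(-x_2,x_1,0)\) thus vanishes outside a subset of
\(\{r\le R_0e^{Ct}\}\) of volume at most \(|B|\), and
\[
 \|\Om_\eta(t)\|_{L^1\cap L^\infty(\R^3)}\le Ce^{Ct}.
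\]
By the Biot--Savart law, the velocities \(u_\eta\) are bounded and
log-Lipschitz in space, uniformly for \(\eta\in\mathcal C\) and
\(0\le t\le T\). This proves \(V(T)<\infty\). It also shows that all
the vorticities are supported in one ball \(B'\) for \(t\le T\).

Now let \(\eta_n\to\eta\) weakly, and write \(u_n\), \(\zeta_n\),
\(\Xf_n\) for the corresponding objects. For
\(\varphi\in C_c^1(\R^3)\), the functions
\(t\mapsto\int\zeta_n\varphi\dd x\) have derivative
\(\int\zeta_nu_n\cdot\nabla\varphi\dd x\), so they are uniformly
Lipschitz on \([0,T]\). By the Arzel\`a--Ascoli theorem and a diagonal
argument, every subsequence has a further subsequence along which
\(\zeta_n(t)\to\zeta(t)\) weakly-\(*\) in \(L^\infty(B')\) for every
\(t\in[0,T]\). The Biot--Savart kernel is locally integrable. Hence
\(u_n\) converges pointwise and boundedly to the velocity \(u\)
generated by \(\zeta\,(-x_2,x_1,0)\).

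We can therefore pass to the limit in the weak form of
\eqref{eq:euler}. The limit is an axisymmetric solution without swirl,
of finite energy, with bounded and compactly supported relative
vorticity. Its initial vorticity is \(\eta\omega_0\). By uniqueness,
\(u=u_\eta\), and so the whole sequence \(u_n\) converges to
\(u_\eta\).

Fix \(a\in B\). The curves \(\Xf_n(\cdot,a)\) are uniformly Lipschitz
on \([0,T]\). Since the \(u_n\) are equicontinuous in space, every
uniform limit point \(y\) of these curves satisfies
\[
 y(t)=a+\int_0^tu_\eta(y(s),s)\dd s.
\]
As \(u_\eta\) is log-Lipschitz, the only solution is
\(y=\Xf_\eta(\cdot,a)\). Hence \(\Xf_n(t,a)\to\Xf_\eta(t,a)\) for
\(t\le T\), and \(T\) was arbitrary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CFQ}
D.~Cao, J.~Fan and G.~Qin,
\emph{Linear growth of the vorticity maximum for axisymmetric Euler
flows without swirl}, arXiv:2511.03171.

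\bibitem{Childress}
S.~Childress,
\emph{Growth of anti-parallel vorticity in Euler flows},
Physica D \textbf{237} (2008), 1921--1925.

\bibitem{CGV}
S.~Childress, A.~D.~Gilbert and P.~Valiant,
\emph{Eroding dipoles and vorticity growth for Euler flows in
\(\R^3\): axisymmetric flow without swirl},
J. Fluid Mech. \textbf{805} (2016), 1--30.

\bibitem{CJ}
K.~Choi and I.-J.~Jeong,
\emph{On vortex stretching for anti-parallel axisymmetric flows},
arXiv:2110.09079.

\bibitem{CDL}
G.~Crippa and C.~De Lellis,
\emph{Estimates and regularity results for the DiPerna--Lions flow},
J. Reine Angew. Math. \textbf{616} (2008), 15--46.

\bibitem{Danchin}
R.~Danchin,
\emph{Axisymmetric incompressible flows with bounded vorticity},
Russian Math. Surveys \textbf{62} (2007), 475--496.

\bibitem{DJMW}
M.~del Pino, R.~Juneman, M.~Musso and J.~Wei,
\emph{Colliding Euler vortex rings and optimal vorticity growth},
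arXiv:2612.10609.

\bibitem{EY}
K.~Egamberganov and Y.~Yao,
\emph{Growth estimates for axisymmetric Euler equations without swirl},
arXiv:2512.13456.

\bibitem{GMT}
S.~Gustafson, E.~Miller and T.-P.~Tsai,
\emph{Growth rates for anti-parallel vortex tube Euler flows in three
and higher dimensions},
J. Math. Fluid Mech. \textbf{28} (2026), article 19.

\bibitem{LJ}
D.~Lim and I.-J.~Jeong,
\emph{On the optimal rate of vortex stretching for axisymmetric Euler
flows without swirl}, arXiv:2409.19497.

\bibitem{Nguyen}
H.~Q.~Nguyen,
\emph{Remarks on the solution map for Yudovich solutions of the Euler
equations}, arXiv:2109.05286.

\bibitem{UY}
M.~R.~Ukhovskii and V.~I.~Iudovich,
\emph{Axially symmetric flows of ideal and viscous fluids filling the
whole space},
J. Appl. Math. Mech. \textbf{32} (1968), 52--62.

\end{thebibliography}

\end{document}
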